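\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\aut}{\mathcal{P}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\enter}{\mathrm{enter}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\ret}{{\uparrow}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\exptime}{\textsc{ExpTime}}
\newcommand{\twoexptime}{\textsc{2ExpTime}}

\title{Games for History-deterministic $\omega$-Pushdown Automata:\\
Tight Bounds, a Larger Decidable Class, and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
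\noindent
Lehtinen and Zimmermann proved that games whose winning condition is given by a history-deterministic $\omega$-pushdown automaton ($\omega$-HD-PDA) are EXPTIME-complete, and deduced that universality of these automata is in EXPTIME. We strengthen their theorem in three ways.

First, the lower bound needs only one player: universality of $\omega$-HD-PDA is EXPTIME-complete, even for visibly pushdown safety automata. Second, games remain decidable if only the movement of the stack height, rather than the whole run, can be chosen on the fly. The resulting class of languages strictly contains both the history-deterministic and the visibly pushdown ones, and its game and universality problems are 2EXPTIME-complete. Third, an $\omega$-pushdown automaton composes with all games only if it is history-deterministic. To show this, we prove in ZFC that the letter game of every $\omega$-pushdown automaton is determined.

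The first and third results answer questions of Lehtinen and Zimmermann.
\end{abstract}

\section{Introduction}

Suppose that the winning condition of an infinite game is given by a nondeterministic automaton. A natural way to solve the game is to ask the player who wants the automaton to accept to build a run while the play unfolds. She may lose this composed game although she wins the original one, because she has to choose transitions before she knows the rest of the play. This cannot happen if the automaton is \emph{history-deterministic} (HD), that is, if it has a \emph{resolver} that builds an accepting run on every accepted word letter by letter~\cite{HP06}.

For $\omega$-pushdown automata ($\omega$-PDA), decidability is at stake. Games are undecidable for nondeterministic automata~\cite{Fin01} and \exptime-complete for deterministic ones ($\omega$-DPDA)~\cite{Wal01}. Lehtinen and Zimmermann introduced $\omega$-HD-PDA, under the name $\omega$-GFG-PDA, showed that they are more expressive than $\omega$-DPDA, and proved the following.

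\begin{thm}[\cite{LZ22}]\label{thm:lz}
Deciding whether Player~2 wins a Gale-Stewart game whose winning condition is given by an $\omega$-HD-PDA is \exptime-complete. Universality of $\omega$-HD-PDA is in \exptime.
\end{thm}

This leaves three gaps. The lower bound is inherited from deterministic automata, so it says nothing about universality, whose complexity is the first open problem listed in~\cite{LZ22}. The upper bound does not cover $\omega$-visibly pushdown automata ($\omega$-VPA)~\cite{AM04}, which also have decidable games~\cite{LMS04} and are incomparable with $\omega$-HD-PDA in expressiveness. Finally, the proof only uses that the automaton composes with games, and it is left open in~\cite{LZ22} whether this property is weaker than having a resolver.

\subsection*{Our contributions}

We close all three gaps. Table~\ref{tab} shows the resulting complexities.

First, in Section~\ref{sec:univ}, we prove that universality of $\omega$-HD-PDA is \exptime-complete. Hardness holds for visibly pushdown safety automata, and for reachability automata without $\eps$-transitions. For visibly pushdown reachability automata, the problem drops to \pspace-complete.

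Second, in Section~\ref{sec:height}, we introduce \emph{height-resolvable} automata ($\omega$-HR-PDA). Here, one only decides on the fly how far the stack shrinks and grows on each letter, while states and stack symbols may depend on the entire input. Every $\omega$-HD-PDA and every $\omega$-VPA is height-resolvable, and some height-resolvable languages belong to neither class. We prove that games and universality are both \twoexptime-complete for $\omega$-HR-PDA, and that two natural relaxations of the definition lead to undecidability.

Third, in Section~\ref{sec:gfg}, we prove that an $\omega$-PDA composes with all games if and only if it is history-deterministic. An $\omega$-PDA that composes with all finitely branching games need not be history-deterministic, but we convert it in polynomial time into one that is. Under either notion of composition, the method behind Theorem~\ref{thm:lz} therefore covers exactly the languages of $\omega$-HD-PDA.

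\begin{table}[t]
\centering
\begin{tabular}{lccl}\toprule
 & Universality & Solving games & \\ \midrule
$\omega$-DPDA & \textsc{PTime} & \exptime & \cite{CG78,Wal01}\\
$\omega$-HD-PDA & \fbox{\exptime} & \exptime & here and \cite{LZ22}\\
$\omega$-VPA & \exptime & \twoexptime & \cite{AM04,LMS04}\\
$\omega$-HR-PDA & \fbox{\twoexptime} & \fbox{\twoexptime} & here\\
$\omega$-PDA & undecidable & undecidable & \cite{Fin01}\\ \bottomrule
\end{tabular}
\caption{Each decidable problem is complete for the class shown. Boxed entries are new.}
\label{tab}
\end{table}

\subsection*{Related work}

Our lower bounds simulate alternating Turing machines, as do those for pushdown games~\cite{Wal01} and for visibly pushdown universality~\cite{AM04}. The additional requirement here is that the automaton has to have a resolver whether or not it is universal. We meet it with an idea from the succinctness results of Guha, Jecker, Lehtinen and Zimmermann~\cite{GJLZ24}: a resolver may wait until it has seen an error and then verify the error on the stack.

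Height-resolvability generalises the real-time height-deterministic automata of Nowotka and Srba~\cite{NS07}, in which all runs on a word have the same stack heights. Our upper bound combines the reduction of~\cite{LZ22} with the algorithm of L\"oding, Madhusudan and Serre~\cite{LMS04}. Explorability~\cite{BeL25} is a different relaxation of history-determinism. It includes unions of deterministic automata and so has undecidable universality.

Composition with games implies history-determinism for $\omega$-regular automata~\cite{BL19} and, more generally, whenever the \emph{letter game} of the automaton is determined~\cite{BL21}. Guha et al.~\cite{GJLZ24} obtained the implication for pushdown automata on finite words. They noted that extending their proof to infinite words runs into the determinacy of $\omega$-contextfree games, which Finkel showed to be unprovable in ZFC~\cite{Fin13}. We avoid this obstacle by connecting letter games with a theorem of Debs and Saint Raymond on compact covering maps~\cite{DSR03,DSR07}. We give a direct proof of the case of their theorem that we need.

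\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{LZ22}. An $\omega$-PDA $\aut=(Q,\Sigma,\Gamma,q_I,\Delta,\Omega)$ has transitions $(q,X,a,q',\gamma)$. Here $a\in\Sigma\cup\{\eps\}$, and the word $\gamma$ of length at most two replaces the top stack symbol $X\in\Gamma\cup\{\bot\}$. The symbol $\bot$ stays at the bottom of the stack and does not count towards the stack height. Runs start in $q_I$ with an empty stack. The function $\Omega\colon\Delta\to\nats$ assigns colors, and a run on $w\in\Sigma^\omega$ is accepting if the largest color occurring infinitely often is even. The accepted words form the language $L(\aut)$. We allow parallel transitions of different colors, which can be removed by recording the color in the target state.

In a \emph{safety automaton}, all colors are $0$. A \emph{reachability automaton} has a sink state $\top$ in which every letter can be read. Transitions from $\top$ have color $2$ and all others have color $1$. An $\omega$-VPA has no $\eps$-transitions, and its letters are partitioned into \emph{calls}, which push one symbol, \emph{returns}, which pop one symbol unless the stack is empty, and \emph{skips}, which leave the stack unchanged. By recording the top symbol in the state, we may assume that only returns inspect the stack.

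\paragraph{Blocks and resolvers.}
A \emph{block} is a finite sequence of $\eps$-transitions followed by one transition that reads a letter. We write $D$ for the countable set of blocks, $\ell(d)$ for the letter of a block $d$, and $\Omega(d)$ for its largest color. We view runs on infinite words as elements of $D^\omega$, numbering letters and blocks from $0$. A block has \emph{type} $(i,j)$ if, when it is started at stack height $h$, the least height it visits is $h-i$ and its final height is $h-i+j$.

A function $r\colon\Sigma^+\to D$ \emph{works on} $K\subseteq\Sigma^\omega$ if $r(w(0))\,r(w(0)w(1))\cdots$ is an accepting run on $w$ for every $w\in K$. A \emph{resolver} is a function that works on $L(\aut)$, and $\aut$ is \emph{history-deterministic} if it has one. The resolvers of~\cite{LZ22} output one transition at a time. Grouping transitions into blocks shows that the two definitions agree.

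Decision problems for $\omega$-HD-PDA and $\omega$-HR-PDA are promise problems. All automata produced by our reductions satisfy the promise.

\paragraph{Games.}
In each round of the Gale-Stewart game $\mathcal G(L)$ for $L\subseteq(\Sigma_1\times\Sigma_2)^\omega$, Player~1 picks a letter of $\Sigma_1$ and Player~2 answers with a letter of $\Sigma_2$. She wins if the sequence of pairs is in $L$. Universality is the special case $|\Sigma_2|=1$.

An \emph{arena} $\mathcal A$ is a countable graph with an initial vertex and no dead ends, whose vertices are divided between the players. Its edges are labeled by letters or by $\eps$, and no infinite path is labeled only by $\eps$. In the game $(\mathcal A,L)$, the owner of the current vertex picks the next edge, and Player~2 wins if the label of the path is in $L$. Gale-Stewart games are games on particular finite arenas.

\begin{prop}[\cite{LMS04}]\label{prop:lms}
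Given a finite arena $\mathcal A$ without $\eps$-edges and a nondeterministic B\"uchi $\omega$-VPA $\mathcal V$, one can decide in doubly exponential time whether Player~2 wins $(\mathcal A,L(\mathcal V))$.
\end{prop}

\paragraph{A normal form.}
An $\omega$-PDA is in \emph{normal form} if each of its transitions is a \emph{pop} (an $\eps$-transition removing a given symbol), a \emph{push} (an $\eps$-transition adding a given symbol), or a \emph{read} (a transition reading a letter without changing the stack), and only pops inspect the stack.

\begin{lem}\label{lem:nf}
From an $\omega$-PDA $\aut$ one can compute in polynomial time an equivalent $\omega$-PDA $\tilde\aut$ in normal form. Moreover, each accepting run $\rho$ of $\aut$ can be assigned an accepting run $\tilde\rho$ of $\tilde\aut$ on the same word such that, for all $n$:
\begin{enumerate}
\item block $n$ of $\tilde\rho$ depends only on blocks $0,\dots,n$ of $\rho$, and
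\item if block $n$ of $\rho$ has type $(i,j)$, then block $n$ of $\tilde\rho$ consists of $i$ pops, $j$ pushes and a read, in this order.
\end{enumerate}
\end{lem}

\begin{proof}
Keep the top stack symbol in the state and only the symbols below it on the stack. Then split each transition that reads a letter into two: an $\eps$-transition that performs the stack operation and memorises the letter, followed by a read. Neither step changes the types or colors of blocks. Now only transitions that remove a symbol inspect the stack.

Call a sequence of transitions \emph{balanced} if it leads from the empty stack to the empty stack. The automaton $\tilde\aut$ has a pop of $Y$ from $p$ to $p'$ with color $c$ if some balanced sequence of $\eps$-transitions, followed by a transition removing $Y$, leads from $p$ to $p'$ and has largest color $c$. Pushes are defined in the same way. There is a read of $a$ from $p$ to $p'$ with color $c$ if some balanced block with letter $a$ and color $c$ leads from $p$ to $p'$. Each of these conditions is an emptiness test for a pushdown automaton on finite words.

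Expanding transitions shows $L(\tilde\aut)\subseteq L(\aut)$. Conversely, take a block of type $(i,j)$ started at height $h$. Cut it after its first visits to the heights $h-1,\dots,h-i$, and then after its last ascents to the heights $h-i+1,\dots,h-i+j$. The $i+j+1$ pieces yield the required transitions of $\tilde\aut$.
\end{proof}

\section{Universality is as Hard as Solving Games}\label{sec:univ}

In this section, we show that the lower bound of Theorem~\ref{thm:lz} survives when Player~2 has no choices.

We reduce from the acceptance problem of a fixed alternating Turing machine $M$. For suitable machines running in polynomial time, polynomial space and exponential space, this problem is complete for \pspace, \exptime\ and \twoexptime, respectively~\cite{CKS81}. All three classes are closed under complement. We assume that every computation path halts in an accepting or a rejecting state, and that the head stays inside the allotted space. Each non-halting state $s$ and tape symbol $\theta$ have two instructions $\delta_0(s,\theta)$ and $\delta_1(s,\theta)$, so a non-halting configuration $C$ has successors $C_0$ and $C_1$. The initial configuration on the given input is $C_I$.

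Suppose that a word $\langle C,b\rangle$ has been fixed for each step from $C$ to $C_b$, and let $\ret$ be a fresh letter. The set of \emph{traversals} of $C$ is
\[
T(C)=\begin{cases}
\{\eps\} & \text{if $C$ is accepting,}\\
\emptyset & \text{if $C$ is rejecting,}\\
\langle C,0\rangle\, T(C_0)\,\ret\ \cup\ \langle C,1\rangle\, T(C_1)\,\ret & \text{if $C$ is existential,}\\
\langle C,0\rangle\, T(C_0)\,\ret\ \langle C,1\rangle\, T(C_1)\,\ret & \text{if $C$ is universal.}
\end{cases}
\]
Thus $M$ accepts if and only if $T(C_I)\neq\emptyset$.

\begin{thm}\label{thm:univ}
Universality of $\omega$-HD-PDA is \exptime-complete. It is \exptime-hard already
\begin{enumerate}
\item for history-deterministic $\omega$-VPA with safety acceptance, and
\item for $\omega$-HD-PDA with reachability acceptance and without $\eps$-transitions.
\end{enumerate}
\end{thm}

\begin{proof}
Membership is part of Theorem~\ref{thm:lz}. For hardness, let $M$ use the tape cells $1,\dots,n$, with $n$ polynomial in the input length. Let $\langle C,b\rangle$ be the single call $(\theta,b)$, where $\theta$ is the symbol scanned in $C$, and let $\ret$ be a return. Put $W=T(C_I)\ret$. We construct automata for $\Sigma^\omega\setminus W\Sigma^\omega$, which is universal if and only if $M$ rejects.

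Intuitively, the automaton follows a traversal and trusts what the input claims about the scanned symbols. It may challenge one claim and check it against the stack. A resolver knows which claims are false, so it never has to guess.

\smallskip\noindent\textbf{The controller.}
We start with a deterministic automaton. Its states are $\top$, $\up$, and triples $(s,i,J)$ of a state of $M$, a head position, and a set $J\subseteq\{0,1\}$ of permitted instructions. Let $\enter(s,i)=\top$ if $i\notin\{1,\dots,n\}$. Otherwise, let $\enter(s,i)$ be $\up$, $\top$, $(s,i,\{0,1\})$ or $(s,i,\{0\})$ according to whether $s$ is accepting, rejecting, existential or universal. The controller starts in $\enter(s_I,1)$, where $s_I$ is the initial state of $M$, and obeys the following rules.
\begin{itemize}
\item In state $(s,i,J)$, on a call $(\theta,b)$ with $b\in J$ and $\delta_b(s,\theta)=(s',\theta',m)$, it pushes the \emph{frame} $(s,i,b,\theta')$ and moves to $\enter(s',i+m)$.
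\item In state $\up$, on $\ret$, it pops a frame $(s,i,b,\theta')$. It moves to $(s,i,\{1\})$ if $s$ is universal and $b=0$, and stays in $\up$ otherwise. If the stack is empty, there is no transition, and we say that the controller \emph{stops}.
\item In all other cases, it moves to $\top$.
\end{itemize}
A stack describes a tape: cell $i$ holds the last component of the topmost frame with position $i$, or its initial content if there is no such frame. A call $(\theta,b)$ handled by the first rule is \emph{true} if the stack before the call gives cell $i$ the content $\theta$. It is \emph{false} otherwise.

While all calls are true, the stack lists the steps of a computation path from $C_I$. Induction over the finite computation tree shows that, having entered a configuration $C$, the controller first reaches $\up$ with the same stack, by true calls only, exactly on the words in $T(C)$. Hence:
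\begin{itemize}
\item[$(*)$] On every infinite word, the controller eventually stops, reaches $\top$, or reads a false call. It stops without having read a false call if and only if the word has a prefix in $W$.
\end{itemize}

\noindent\textbf{Safety.}
The automaton $\aut$ simulates the controller. Once during a run, it may \emph{challenge} a call $(\theta,b)$ handled by the first rule in a state $(s,i,J)$. It then stores $(i,\theta)$ in its state and continues the simulation. It marks every frame pushed from now on, including the frame of the challenged call.

A \emph{verdict} is reached when the controller first pops an unmarked frame with position $i$, or when it stops. Let $\theta'$ be the last component of that frame in the first case, and the initial content of cell $i$ in the second. If $\theta'\ne\theta$, then $\aut$ moves to $\top$. Otherwise it has no transition. The unmarked frames are those that were on the stack at the time of the challenge, so $\theta'\neq\theta$ exactly if the challenged call was false. With all colors set to $0$, we obtain an $\omega$-VPA of polynomial size.

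Let $w\in W\Sigma^\omega$. The controller stops on $w$ after true calls only. So the run without a challenge gets stuck, and every challenge leads to a verdict at which the run gets stuck. Hence $w\notin L(\aut)$.

Let $w\notin W\Sigma^\omega$, and consider the run that challenges the first false call. If there is no false call, the run reaches $\top$ by $(*)$. If there is one, the run never gets stuck: it reaches $\top$ or waits for the verdict forever. In both cases it is accepting. Whether a call is false depends only on the input up to that call, so this rule is a resolver.

\smallskip\noindent\textbf{Reachability.}
Change the behaviour after a challenge. The automaton pushes nothing for the challenged call, and then pops one frame per input letter, whatever the letter is, until it finds position $i$ or the empty stack. The verdict is as before, and is now reached in finite time. So the same resolver reaches $\top$ on every $w\notin W\Sigma^\omega$, while all runs on words in $W\Sigma^\omega$ get stuck.
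\end{proof}

With all states final, the first automaton is a history-deterministic visibly pushdown automaton for $\Sigma^*\setminus W\Sigma^*$. So the lower bound also holds over finite words, the setting of~\cite{GJLZ24}.

Theorem~\ref{thm:univ} covers weak, B\"uchi, co-B\"uchi and parity acceptance, with or without visibility. The one remaining combination is easier.

\begin{thm}\label{thm:pspace}
Universality of history-deterministic $\omega$-VPA with reachability acceptance is \pspace-complete.
\end{thm}

\begin{proof}
For hardness, let $M$ run in polynomial time $p$. Use the first automaton above, but let the controller count its stack height and move to $\top$ if the height exceeds $p$. The controller makes at most two calls on a level before it returns from that level. So it stops or reaches $\top$ on every input, even after false calls. Hence the resolver reaches $\top$ on every word outside $W\Sigma^\omega$.

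For membership, let $\aut$ have $n$ states. A word is \emph{well-matched} if it has as many calls as returns and no prefix has more returns than calls. A \emph{segment} is a well-matched word followed by a call. Runs on a sequence of segments do not depend on the stack they start with. Let $A_0=\{\top\}$, and let $A_{k+1}$ be the set of states from which every segment has a run ending in $A_k$. These sets increase, so $A_n=A_{n+1}$.

Assume that $\aut$ is universal, with resolver $r$. Then $r$ only visits states in $A_n$. Indeed, for each state outside $A_n$, there is a segment on which all runs from that state end outside $A_n$. By appending such segments forever, we would obtain a word on which $r$ avoids $\top$. Now consider a word that ends with a call and leads to stack height $n$. It consists of some prefix followed by $n$ segments. Following $r$ on the prefix, and then the definition of the sets $A_k$, gives a run ending in $\top$.

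Call a finite word \emph{unfinished} if no run on it ends in $\top$. By the previous paragraph, $\aut$ is not universal if and only if
\begin{itemize}
\item some unfinished word reaches stack height $n$, or
\item some infinite word stays below height $n$ and has only unfinished prefixes.
\end{itemize}
The determinisation of visibly pushdown automata on finite words~\cite{AM04} has states and stack symbols with polynomially many bits, and its transitions are computable in polynomial time. So its configurations of height at most $n$ have polynomial size. Both conditions can be checked by searching this configuration graph for a path or a lasso, in polynomial space.
\end{proof}

\section{Resolving Only the Stack Height}\label{sec:height}

We now extend the decidability part of Theorem~\ref{thm:lz}. Games are decidable for $\omega$-HD-PDA because a single run suffices, and for $\omega$-VPA because all runs move their stacks in step. Both are instances of the following condition.

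A \emph{height resolver} for $\aut$ is a function $h\colon\Sigma^+\to\nats\times\nats$ such that every $w\in L(\aut)$ has an accepting run in which block $n$ has type $h(w(0)\cdots w(n))$, for all $n$. The run itself may depend on all of $w$, and $h$ need not be computable. We call $\aut$ \emph{height-resolvable}, or an $\omega$-HR-PDA, if it has a height resolver.

\begin{prop}\label{prop:strict}
Every $\omega$-HD-PDA and every $\omega$-VPA is height-resolvable. Some $\omega$-HR-PDA is equivalent neither to an $\omega$-HD-PDA nor to an $\omega$-VPA.
\end{prop}

\begin{proof}
The types of the blocks chosen by a resolver form a height resolver. In an $\omega$-VPA, the types are determined by the input.

By~\cite[Section~9]{LZ22}, there is a language $L_1$ recognized by an $\omega$-HD-PDA but by no $\omega$-VPA, and a language $L_2$ for which the opposite holds. Take them over disjoint alphabets. The union of the two automata is height-resolvable, since the first letter tells which one to use. Both $\omega$-HD-PDA and $\omega$-VPA are closed under restricting the alphabet, so neither kind recognizes $L_1\cup L_2$.
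\end{proof}

The main result of this section gives the exact complexity for the larger class.

\begin{thm}\label{thm:hr}
The following problems are \twoexptime-complete, and are \twoexptime-hard already for reachability acceptance:
\begin{enumerate}
\item Given an $\omega$-HR-PDA $\aut$, does Player~2 win $\mathcal G(L(\aut))$?
\item Given an $\omega$-HR-PDA $\aut$, is $L(\aut)$ universal?
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to prove the upper bound for games and the lower bound for universality.

\smallskip\noindent\textbf{Upper bound.}
Intuitively, Player~2 announces the stack movements, which makes them visible. Let $\Sigma=\Sigma_1\times\Sigma_2$ be the alphabet of $\aut$, and let $\tilde\aut$ be given by Lemma~\ref{lem:nf}. Consider the finite arena $\mathcal A$ in which each round goes as follows. Player~1 takes an edge labeled by some $a_1\in\Sigma_1$. Player~2 takes any number of edges labeled $\mathsf{pop}$ or $\mathsf{push}$, and ends the round with an edge labeled $(a_1,a_2)$ for some $a_2\in\Sigma_2$. We declare $\mathsf{push}$ a call, $\mathsf{pop}$ a return, and all other letters skips.

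The $\omega$-VPA $\mathcal V$ ignores the letters of $\Sigma_1$. On $\mathsf{pop}$, $\mathsf{push}$ and $a\in\Sigma$, it guesses and simulates a pop, a push and a read of $a$ in $\tilde\aut$, respectively. It accepts if letters of $\Sigma$ occur infinitely often and the simulated run is accepting. By guessing an even color and a point after which no larger color occurs, we obtain a B\"uchi automaton of polynomial size.

Suppose that Player~2 wins $(\mathcal A,L(\mathcal V))$. Her winning strategy completes every round, and the letters of $\Sigma$ in each outcome form a word of $L(\aut)$. So she wins $\mathcal G(L(\aut))$ by simulating this strategy and copying its choices $a_2$.

Conversely, let $\sigma$ be a winning strategy for her in $\mathcal G(L(\aut))$, and let $h$ be a height resolver. In each round, she obtains $a_2$ from $\sigma$ and applies $h$ to the word over $\Sigma$ built so far, including $(a_1,a_2)$. If the result is $(i,j)$, she plays $\mathsf{pop}^i\,\mathsf{push}^j\,(a_1,a_2)$. The resulting word over $\Sigma$ is in $L(\aut)$, so it has an accepting run $\rho$ with the announced types. Then $\mathcal V$ accepts the play by simulating $\tilde\rho$. Proposition~\ref{prop:lms} now yields the upper bound.

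\smallskip\noindent\textbf{Lower bound.}
We adapt the proof of Theorem~\ref{thm:univ} to exponential space. Cell addresses no longer fit into the state, so the input has to supply them. It supplies each address twice. The first copy tells the height resolver how far to pop, and the second is compared with the stack. Runs that use only their states check that the two copies agree.

Formally, let configurations of $M$ be words of length $2^n$, with $n$ polynomial in the input length, in which exactly one symbol carries the state. The \emph{window} $t_i(C)$ is the triple $(C(i-1),C(i),C(i+1))$, padded with blanks at the ends. There are functions $f_0,f_1$ such that $C_b(i)=f_b(t_i(C))$ for all reachable non-halting $C$. Let $\beta_i$ be the $n$-bit representation of $i$ and $\beta_i^R$ its reversal. Using fresh letters $\#_0$ and $\#_1$, put
\[
\enc(C)=\prod_{i=0}^{2^n-1}\beta_i\; t_i(C)\;\beta_i^R,\qquad
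\langle C,b\rangle=\#_b\,\enc(C_b),\qquad
W=\enc(C_I)\,T(C_I)\,\ret .
\]
An infinite word is \emph{well-formed} if it consists of $\enc(C_I)$ followed by factors of the form $\ret$ or $\#_b\,\enc(C)$, with arbitrary configurations $C$.

There is a nondeterministic finite reachability automaton $\mathcal N$ of polynomial size that accepts exactly the words that are not well-formed. It checks the following deterministically: the order and length of the fields, that encodings start at address $0^n$ and end at address $1^n$, that adjacent windows overlap correctly, that each configuration has one state, and that the first one is $C_I$. It guesses the position of a wrong bit in a reversed copy or in an incremented address.

Only the behaviour of the new controller on well-formed words matters. While reading $\enc(C)$, it pushes $\beta_i\,t_i(C)$ for each $i$ and notes the state $s$ of $C$. It then moves to $\enter(s)$, defined as before but without a head position.
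\begin{itemize}
\item In state $(s,J)$, on $\#_b$ with $b\in J$, it pushes the frame $(s,b)$ and reads the next encoding.
\item In state $\up$, on $\ret$, it uses $\eps$-transitions to pop the topmost configuration and the frame $(s,b)$ below it. It moves to $(s,\{1\})$ if $s$ is universal and $b=0$, and to $\up$ otherwise. If it finds $\bot$ instead of a frame, it stops.
\item Any other letter in these states leads to $\top$.
\end{itemize}
Consider a window $t$ at address $i$ in an encoding other than the first. Let $(s,b)$ be the topmost frame when $t$ is read, and let $t'$ be the window at address $i$ of the configuration directly below this frame. We call $t$ \emph{true} if its middle symbol is $f_b(t')$, and \emph{false} otherwise. Then $(*)$ holds for well-formed words, with windows in place of calls.

We allow the controller to challenge such a window $t$ immediately after reading it. By $\eps$-transitions, it pops the stack down to and including the topmost frame $(s,b)$. Then it pops a guessed number of cells of the configuration below, followed by a window $t''$ for which $f_b(t'')$ differs from the middle symbol of $t$. Finally, it reads $n$ letters and pops one bit for each. It moves to $\top$ if all of them agree, and gets stuck otherwise. On a well-formed word, the letters read are $\beta_i^R$ and the bits popped are $\beta_j^R$, where $j$ is the address of $t''$. So a challenge can succeed if and only if $t$ is false.

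The reachability automaton $\aut$ initially chooses between this automaton and $\mathcal N$. We add to every state of $\mathcal N$ two $\eps$-loops, which push and pop a dummy symbol. By $(*)$, the words rejected by $\aut$ are exactly the well-formed words with a prefix in $W$. Since all words in $W\ret^\omega$ are well-formed, $\aut$ is universal if and only if $M$ rejects.

It remains to give a height resolver. Let $\rho$ be the run that follows the controller and challenges the first false window, guessing the correct address. This run can be built letter by letter. The height resolver announces the types of its blocks. Once $\rho$ is stuck, or the input cannot be extended to a well-formed word, it announces $(0,0)$ forever. If $w\in L(\aut)$ is well-formed, then $\rho$ is an accepting run with the announced types. If $w$ is not well-formed, then $\mathcal N$ accepts it. The announcements never pop more symbols than are present, so $\mathcal N$ can realise them with its $\eps$-loops along an accepting run.
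\end{proof}

The definition has two restrictive features: there is only one height resolver, and it fixes the lowest point of each block as well as the final height. Neither can be dropped.

\begin{prop}\label{prop:limits}
Universality is undecidable under each of the following promises.
\begin{enumerate}
\item There are two functions $h_1,h_2$ such that every accepted word has an accepting run whose types are given by $h_1$, or one whose types are given by $h_2$.
\item Every accepted word has an accepting run whose stack height after $n$ letters is $n$, for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For deterministic contextfree languages $K_1,K_2$ and a fresh letter $\#$, the words without a prefix in $K_i\#$ are recognized by an $\omega$-DPDA. The union of these two automata satisfies the promise. It is universal if and only if $K_1\cap K_2=\emptyset$, which is undecidable~\cite{HU79}.

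(2) We use padding, as in~\cite{NS07}. Universality is undecidable for $\omega$-PDA without $\eps$-transitions, by Greibach normal form and the undecidability of universality over finite words~\cite{HU79}. Such an automaton has stack height at most $n$ after $n$ letters. Replace each transition by a gadget that pops all dummy symbols from the top, performs the original stack operation, pushes any number of dummy symbols, and reads the letter. The language is unchanged and the promise holds.
\end{proof}

\section{Automata that are Good for Games are History-deterministic}\label{sec:gfg}

Finally, we turn to the hypothesis under which the proof of Theorem~\ref{thm:lz} works. The \emph{composed game} $\mathcal A\times\aut$ is played like $(\mathcal A,L(\aut))$, except that Player~2 picks a block after each edge labeled by a letter. She wins if her blocks form an accepting run on the label of the path. If she wins $\mathcal A\times\aut$, then she wins $(\mathcal A,L(\aut))$. We say that $\aut$ is \emph{good for} $\mathcal A$ if the converse holds, and \emph{good for games} if it is good for every arena. The algorithm of~\cite{LZ22} solves the composed game.

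In each round of the \emph{letter game} of $\aut$, Player~1 picks a letter and Player~2 picks a block. She wins if his word is not in $L(\aut)$ or her blocks form an accepting run on it. So she has a winning strategy if and only if $\aut$ has a resolver.

Borel games are determined~\cite{Mar75}, but $L(\aut)$ need not be Borel~\cite{Fin01}. Our plan is to show that it is Borel whenever Player~1 does not win the letter game.

\subsection{Lifting compact sets}

We give $\Sigma^\omega$, $D^\omega$ and $\nats^\omega$ their product topologies, write $[u]$ for the set of infinite extensions of $u$, and write $u\sqsubseteq v$ if $u$ is a prefix of $v$. A set is \emph{analytic} if it is empty or a continuous image of $\nats^\omega$. Continuous images of Borel sets are analytic, and so is the intersection of an analytic set with a closed set~\cite{Kec95}. In particular, $L(\aut)$ is analytic.

For $R\subseteq D^\omega$, let $\acc(R)$ be the set of sequences in $R$ whose colors satisfy the parity condition. A \emph{lifting} of $K\subseteq\Sigma^\omega$ into $X\subseteq D^\omega$ is a continuous map $\varphi\colon K\to X$ with $\ell(\varphi(w))=w$ for all $w\in K$. A set is \emph{liftable} into $X$ if each of its compact subsets has a lifting into $X$.

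We use the following observation twice.
\begin{itemize}
\item[$(\dagger)$] Let $K\subseteq\Sigma^\omega$ be closed, and let $K_v\subseteq[v]$ be closed for each prefix $v$ of a word in $K$. Then $K\cup\bigcup_vK_v$ is closed, hence compact.
\end{itemize}
Indeed, a word outside $K$ has a neighbourhood $[u]$ disjoint from $K$, and $[u]$ meets $K_v$ only if $v\sqsubseteq u$.

The next lemma is a form of the theorem of Debs and Saint Raymond~\cite{DSR07} for parity conditions. In our proof, the even case adapts the argument of Christensen and Saint Raymond on compact covering images of Polish spaces~\cite{Chr73,SR73}. The odd case borrows from Solecki's work on covering analytic sets by closed sets~\cite{Sol94}.

\begin{lem}\label{lem:lift}
Let $R\subseteq D^\omega$ be closed, and let $A\subseteq\Sigma^\omega$ be analytic and liftable into $\acc(R)$. Then there is a Borel set $B$ with $A\subseteq B\subseteq\ell(\acc(R))$.
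\end{lem}

\begin{proof}
We use induction on a number $c$ for which there is an $n$ with $\Omega(\rho(i))<c$ for all $\rho\in R$ and $i\ge n$. If $c=0$, then $R$ and $A$ are empty.

Assume the claim for $c$, and let all colors in $R$ be at most $c$ from position $n$ onwards. We may assume $A\ne\emptyset$. The sets
\[
R_m=\{\rho\in R\mid \Omega(\rho(i))<c\text{ for all }i\ge m\}
\]
are closed and increase with $m$, and the induction hypothesis applies to each of them.

\smallskip\noindent\textbf{Case 1: $c$ is even.}
Call $(u,s)\in\Sigma^*\times D^*$ \emph{good} if $A\cap[u]$ is nonempty and liftable into $\acc(R)\cap[s]$. The pair $(\eps,\eps)$ is good. A \emph{successor} of a good pair $(u,s)$ is a good pair $(u',st)$ such that $u\sqsubseteq u'$, $\ell(st)\sqsubseteq u'$, and $t$ contains a block of color $c$. Let $F(u,s)$ be the closed set obtained from $[u]$ by removing $[u']$ for all successors $(u',st)$.

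We claim that $A\cap F(u,s)$ is liftable into $\acc(R_{n+|s|})$. Let $K\subseteq A\cap F(u,s)$ be compact, and let $t_0,t_1,\dots$ enumerate the words over $D$ that contain a block of color $c$. Consider a prefix $v$ of a word in $K$ with $|v|\ge|u|$, and an index $j\le|v|$ with $\ell(st_j)\sqsubseteq v$. Since $[v]$ meets $F(u,s)$, the pair $(v,st_j)$ is not good. As $A\cap[v]\neq\emptyset$, some compact $K_{v,j}\subseteq A\cap[v]$ has no lifting into $\acc(R)\cap[st_j]$.

By $(\dagger)$, the union $K^+$ of $K$ and all the sets $K_{v,j}$ is a compact subset of $A\cap[u]$. So it has a lifting $\varphi$ into $\acc(R)\cap[s]$. Suppose that $\varphi(w)\in[st_j]$ for some $w\in K$ and some $j$. By continuity, $\varphi$ maps $K^+\cap[v]$ into $[st_j]$ for all long enough prefixes $v$ of $w$. For such $v$, it lifts $K_{v,j}$ into $\acc(R)\cap[st_j]$, a contradiction. So the color $c$ does not occur in $\varphi(w)$ after the prefix $s$, which proves the claim.

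By induction, there are Borel sets $B(u,s)$ with $A\cap F(u,s)\subseteq B(u,s)\subseteq\ell(\acc(R))$. Fix an enumeration of the good pairs. To each word $w$ we assign a sequence of pairs. It starts with $(\eps,\eps)$, and each pair is followed by its first successor $(u',s')$ with $u'\sqsubseteq w$, as long as there is one. By induction on $k$, the words whose $k$-th pair is a given pair form a Borel set. So the set $G$ of words with an infinite sequence is Borel.

For $w\in G$, the second components converge to some $\rho\in D^\omega$ with $\ell(\rho)=w$ and infinitely many blocks of color $c$. Every prefix of $\rho$ extends to an element of $R$, so $\rho\in\acc(R)$. If $w\in A\setminus G$, then its sequence ends in some pair $(u,s)$, and $w\in A\cap F(u,s)$. Hence $B=G\cup\bigcup_{(u,s)}B(u,s)$ is as required.

\smallskip\noindent\textbf{Case 2: $c$ is odd.}
Now $\acc(R)=\bigcup_m\acc(R_m)$. Call a closed set $F\subseteq\Sigma^\omega$ \emph{small} if $A\cap F$ is liftable into $\acc(R_m)$ for some $m$. If countably many small sets cover $A$, we apply the induction hypothesis to each of them and take the union. We assume that there is no such cover and construct a compact subset of $A$ without a lifting.

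Write $A=g(\nats^\omega)$ with $g$ continuous. Let $U$ be the union of all $[t]$, for $t\in\nats^*$, such that countably many small sets cover $g([t])$. Then countably many small sets cover $g(U)$, so $Z=\nats^\omega\setminus U$ is nonempty. Let $T$ be the set of $t$ such that $[t]$ meets $Z$. For $t\in T$, let $F_t$ be the closure of $g([t]\cap Z)$. This set is not small, since otherwise $g([t])\subseteq F_t\cup g(U)$ would give $[t]\subseteq U$. So we can choose a compact set $K_t\subseteq A\cap F_t$ with no lifting into $\acc(R_{|t|})$. In particular, $K_t\ne\emptyset$.

For each prefix $v$ of a word in $K_t$, choose a proper extension $t^v\in T$ of $t$ with
\[
|t^v|\ge|v|\qquad\text{and}\qquad F_{t^v}\subseteq[v].
\]
This is possible because the clopen set $[v]$ meets $g([t]\cap Z)$ and $g$ is continuous. The \emph{descendants} of $t$ are $t$ itself and the descendants of all $t^v$. Let $H_t\subseteq F_t$ be the closure of the union of the sets $K_{t'}$ over all descendants $t'$ of $t$. By $(\dagger)$,
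\[
H_t=K_t\cup\bigcup_vH_{t^v}.
\]
So every $w\in H_\eps$ lies in some $K_t$, or lies in $F_{t_k}$ for all members of a strictly increasing sequence $t_0,t_1,\dots$. In the second case, continuity gives $w=g(z)$ for the limit $z$ of the $t_k$. Thus $H_\eps$ is a nonempty compact subset of $A$, and it has a lifting $\varphi$ into $\acc(R)$.

The closed sets $\varphi^{-1}(R_m)$ cover $H_\eps$. By the Baire category theorem, $\varphi$ maps some nonempty set $H_\eps\cap[v]$ into some $R_m$. By density, $[v]$ contains a word of $K_t$ for some descendant $t$ of $\eps$. Lengthening $v$ along this word, we may assume $|v|\ge m$. Then $\varphi$ lifts $K_{t^v}\subseteq H_\eps\cap[v]$ into $\acc(R_m)\subseteq\acc(R_{|t^v|})$. This contradicts the choice of $K_{t^v}$.
\end{proof}

\begin{cor}\label{cor:borel}
If for every compact $K\subseteq L(\aut)$ some function works on $K$, then $L(\aut)$ is Borel.
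\end{cor}

\begin{proof}
A function that works on $K$ induces a lifting of $K$. Apply Lemma~\ref{lem:lift} to $A=L(\aut)$ and the closed set $R$ of all runs of $\aut$. Since $\ell(\acc(R))=L(\aut)$, we get $B=L(\aut)$.
\end{proof}

\subsection{Determinacy and composition}

\begin{thm}\label{thm:det}
The letter game of every $\omega$-PDA is determined.
\end{thm}

\begin{proof}
Assume that Player~1 has no winning strategy, and let $K\subseteq L(\aut)$ be compact and nonempty. Consider the variant in which he may only play prefixes of words in $K$, and Player~2 wins if she builds an accepting run on his word. This game is Borel, hence determined. As $K$ is a closed subset of $L(\aut)$, a winning strategy for Player~1 in the variant would also win the letter game. So Player~2 wins the variant, and her strategy is a function that works on $K$.

By Corollary~\ref{cor:borel}, $L(\aut)$ is Borel. Therefore the letter game itself is Borel, and Player~2 wins it.
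\end{proof}

With determinacy at hand, the argument of~\cite{BL19,BL21} applies.

\begin{thm}\label{thm:equiv}
For every $\omega$-PDA $\aut$, the following are equivalent:
\begin{enumerate}
\item $\aut$ is history-deterministic.
\item $\aut$ is good for games.
\item $\aut$ is good for every arena in which Player~1 owns all vertices.
\end{enumerate}
\end{thm}

\begin{proof}
A resolver turns a winning strategy for Player~2 in $(\mathcal A,L(\aut))$ into one in $\mathcal A\times\aut$. So (1) implies (2), and (2) clearly implies (3).

Suppose that (1) fails. By Theorem~\ref{thm:det}, Player~1 has a winning strategy $\sigma\colon D^*\to\Sigma$ in the letter game. Let $\mathcal A$ have the vertex set $D^*\cup\{\iota\}$, all owned by Player~1, with initial vertex $\iota$. There is an edge from $\iota$ to the empty word with label $\sigma(\eps)$, and an edge from $s$ to $sd$ with label $\sigma(sd)$ for all $s\in D^*$ and $d\in D$. The label of every infinite path from $\iota$ is a word produced by $\sigma$, so it lies in $L(\aut)$. Thus Player~2 wins $(\mathcal A,L(\aut))$. In $\mathcal A\times\aut$, however, Player~1 answers each block $d$ by moving from $s$ to $sd$. This simulates $\sigma$, so the blocks do not form an accepting run, and (3) fails.
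\end{proof}

\begin{rem}
The proofs of Theorems~\ref{thm:det} and~\ref{thm:equiv} do not use the stack. They extend to nondeterministic automata with countably many transitions and any Borel set of accepting runs. For this, replace Lemma~\ref{lem:lift} by the full theorem of Debs and Saint Raymond~\cite{DSR03,DSR07}: if $X\subseteq2^\omega\times2^\omega$ is Borel and every compact subset of its projection $Y$ is the projection of a compact subset of $X$, then $Y$ is Borel.
\end{rem}

\subsection{Finitely branching games}

The arena in the last proof branches infinitely. As over finite words~\cite{GJLZ24}, this is necessary. Consider an automaton that first pushes some number $n$ of symbols by $\eps$-transitions, and then accepts the words $a^mb^\omega$ with $m\le n$. It has no resolver. But in a finitely branching arena, the outcomes of a winning strategy form a compact, hence finite, subset of $a^*b^\omega$, so Player~2 can choose $n$ in advance.

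We show that this phenomenon yields no new languages.

\begin{thm}\label{thm:finbr}
From an $\omega$-PDA $\aut$ one can compute in polynomial time an equivalent $\omega$-PDA $\aut'$ that is history-deterministic whenever $\aut$ is good for all finitely branching arenas.
\end{thm}

\begin{proof}
Intuitively, $\aut'$ postpones the choice of the symbols that $\aut$ pushes. Every postponed choice must be settled eventually, but it can wait until the time elapsed exceeds its length. This makes the letter game finitely branching.

Let $\tilde\aut$ be given by Lemma~\ref{lem:nf}. A \emph{chunk} is a nonempty sequence of pushes of $\tilde\aut$, each starting in the state in which the previous one ends. Its \emph{summary} consists of its first state, its last state, and its largest color. The stack of $\aut'$ holds summaries of chunks as well as \emph{ordinary} symbols, which are those of $\tilde\aut$. The automaton keeps a state of $\tilde\aut$ and has the following moves.
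\begin{itemize}
\item It can simulate a read, or a pop of an ordinary symbol.
\item \emph{Lazy push.} In state $p$, it pushes a summary $(p,p',c)$, moves to $p'$, and records the color $c$.
\item \emph{Lazy pop.} Let the top symbol be a summary $z$ that is not old, as defined below. The automaton picks a chunk $\pi\tau$ with summary $z$, where the last push $\tau$ adds some symbol $Y$. It simulates a pop of $Y$ from its current state, and replaces $z$ by the summary of $\pi$. If $\pi$ is empty, it removes $z$.
\item \emph{Expansion.} It replaces a summary on top of the stack by the symbols pushed by some chunk with that summary, guessing the chunk by $\eps$-transitions.
\item \emph{Tick.} This $\eps$-move changes neither the simulated state nor the stack.
\end{itemize}
A summary is \emph{old} if at least two ticks have occurred since the lazy push from which it stems. To test this, $\aut'$ keeps the age of the top symbol in its state, measured in ticks and capped at two. It saves this age on the stack at each push and adds the saved value at each pop.

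A run is accepting if it ticks infinitely often and the simulated and recorded colors satisfy the parity condition. This is itself a parity condition: give a tick the color $2+c$, where $c$ is the largest such color since the previous tick (or $0$ if there is none), and give all other transitions the color $1$. There are polynomially many summaries and transitions, and they can be computed by graph reachability.

\smallskip\noindent\textbf{From $\aut'$ to $\aut$.}
In an accepting run of $\aut'$, each lazily pushed summary becomes old unless it disappears first. So it undergoes only finitely many lazy pops. We assign a chunk to it, working backwards. Start with the empty sequence if the summary is removed by a lazy pop, with the guessed chunk if it is expanded, and with any chunk having its final value as summary if it stays forever. Then append the pushes $\tau$ of its lazy pops, in reverse order. The result is a chunk with the summary that was originally pushed.

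Replace each lazy push by this chunk and each lazy pop by the simulated pop, and delete expansions and ticks. This gives an accepting run of $\tilde\aut$ on the same word. Hence $L(\aut')\subseteq L(\aut)$.

\smallskip\noindent\textbf{From $\aut$ to $\aut'$.}
Let $\rho$ be an accepting run of $\aut$. We mimic $\tilde\rho$ block by block. The pushes of a block, if there are any, become one lazy push. A pop becomes an ordinary pop or a lazy pop, according to the top symbol. If the top symbol is an old summary, we first expand it into the part of the actual chunk that is still on the stack of $\tilde\rho$.

We tick at the start of block $0$. We tick at the start of block $n>0$ if $\tilde\rho$ made at most $n$ pushes before the most recent tick. Then there are infinitely many ticks, so the run is accepting, and $L(\aut)\subseteq L(\aut')$.

Block $n$ of this run depends only on blocks $0,\dots,n$ of $\rho$. After block $n$, the stack holds at most $n+1$ summaries. Its ordinary symbols stem from old summaries, hence from pushes made before the second-to-last tick. By the rule for ticking, there are at most $n$ of them. So the stack height after block $n$ is at most $2n+1$.

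\smallskip\noindent\textbf{The resolver.}
Assume that $\aut$ is good for all finitely branching arenas. For a nonempty compact $K\subseteq L(\aut)$, the tree of prefixes of $K$ is such an arena, with all vertices owned by Player~1. Player~2 wins the game on it, and hence the composed game. So some function works on $K$ for $\aut$, and $L(\aut)$ is Borel by Corollary~\ref{cor:borel}. By the simulation above, some function $r_K$ works on $K$ for $\aut'$ and keeps the height after block $n$ at most $2n+1$.

Consider the following game. In round $n$, Player~1 picks a letter, and Player~2 picks a color and a configuration of $\aut'$ of height at most $2n+1$. Her move is \emph{legal} if some block with that letter and color leads to this configuration from her previous one, or from the initial one if $n=0$. She wins if his word is not in $L(\aut)$, or if all her moves are legal and her colors satisfy the parity condition. This game is Borel, hence determined.

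Suppose that Player~1 has a winning strategy. Player~2 has finitely many moves in each round, so the set $K$ of words that this strategy can produce is compact. It is contained in $L(\aut)$. But then she defeats the strategy by following $r_K$, a contradiction. So Player~2 has a winning strategy. Choosing a witnessing block for each of its legal moves gives a resolver for $\aut'$.
\end{proof}

\section{Conclusion}

We have shown that universality of history-deterministic $\omega$-pushdown automata is as hard as solving games, and that these automata are exactly the ones that compose with all games. Height-resolvable automata go beyond composition. They place the history-deterministic and the visibly pushdown winning conditions in one larger class, for which games and universality are \twoexptime-complete.

Some questions are not answered here:
\begin{itemize}
\item Theorem~\ref{thm:finbr} uses finitely branching but infinite arenas. Do automata that are only good for all \emph{finite} arenas recognize further languages?
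\item Our lower bounds need more than one stack symbol. What is the complexity of universality for history-deterministic and for height-resolvable one-counter automata?
\item Can the languages of $\omega$-HR-PDA be characterized without reference to automata?
\end{itemize}

\end{document}
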